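# A short proof that free idempotent generated semigroups over finite bands can have undecidable word problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolinka, Gray and Ruškuc proved that the free idempotent generated semigroup over a finite band can have undecidable word problem even though all its maximal subgroups have decidable word problem. We prove this, in their general form for an arbitrary finitely presented group and finitely generated subgroup, directly from the defining relations. We use a new band with four $\mathscr D$-classes, the least possible number, and an explicit action on triples of group elements and cosets.

## 1. Introduction

A *band* is a semigroup in which every element is idempotent. Elements $b,c$ of a band $B$ form a *basic pair* if $\{bc,cb\}\cap\{b,c\}\neq\varnothing$. The *free idempotent generated semigroup* over the biordered set of $B$ is

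$$\mathsf{IG}(B)=\big\langle\, [b]\ (b\in B)\ \big|\ [b][c]=[bc]\ \text{ for all basic pairs } b,c\,\big\rangle .$$

**Theorem.** *Let $G$ be a finitely presented group and $H$ a finitely generated subgroup. There is a finite band $B$, with four $\mathscr D$-classes, such that:*

1. *every non-trivial maximal subgroup of $\mathsf{IG}(B)$ is isomorphic to $G$;*
2. *the membership problem for $H$ in $G$ reduces to the word problem of $\mathsf{IG}(B)$.*

*In particular, if $G$ has decidable word problem and membership in $H$ is undecidable, then all maximal subgroups of $\mathsf{IG}(B)$ have decidable word problem, but $\mathsf{IG}(B)$ does not.*

Such pairs exist. The group $F_2\times F_2$ is finitely presented and has decidable word problem, and Mihailova [7] showed that it has a finitely generated subgroup with undecidable membership problem.

### Previous work

With a different band, having five $\mathscr D$-classes, this is the main theorem of Dolinka, Gray and Ruškuc [3, Theorems 5.1–5.3 and 5.5]. It answered a question from [4]. Their proof uses:

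- the Reidemeister–Schreier presentation of maximal subgroups by singular squares [6];
- the Dolinka–Ruškuc band realising $G$, and the computation of its structure matrix [4];
- a characterisation of the words representing regular elements, and computable Rees matrix coordinates;
- an analysis of all rewritings of a product of elements from two copies of the $\mathscr D$-class that carries $G$.

Dandan, Dolinka and Gould [1] and Dolinka [2] later described the word problem for every finite biordered set in group-theoretic terms. Their theory explains the example, but builds on the machinery of [3] and [6]. I know of no earlier proof simpler than that of [3].

### What is new

The proof below uses none of the four ingredients above, and quotes no result about free idempotent generated semigroups. Three changes make this possible.

- The group $G$ is carried by a rectangular band with only three rows. A relation $ab=c$ becomes the equality of two columns, $(1,a,ab)=(1,a,c)$.
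- The second copy of that class, and the class that encodes $H$ in [3], are replaced by one right zero band of cosets of $H$.
- One explicit action shows both that $G$ embeds and that elements outside $H$ are detected. This replaces the subgroup presentation and the rewriting analysis.

Sections 2–5 contain the whole proof. Section 6, which the proof does not use, shows that four $\mathscr D$-classes are necessary. The separate results of [3] on regular elements and Schützenberger groups are not reproved here.

Several ideas are borrowed. Encoding subgroup membership by a product across two incomparable $\mathscr D$-classes comes from [3]. Relations of the form $ab=c$ and the absorption identities (3) appear in [4]. The use of triples is inspired by Gould and Yang [5], who realise $G$ using the endomorphism monoid of a free $G$-act of rank three; that monoid has infinitely many idempotents when $G$ is infinite. The calculation opening Section 4 is the standard Rees matrix calculation, as in [5].

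## 2. The band

Choose a finite set $A\subseteq G$ such that $1\in A=A^{-1}$, the set $A\cap H$ generates $H$, and

$$G=\langle A\mid ab=c\ \text{ for all } a,b,c\in A \text{ with } ab=c \text{ in } G\rangle. \tag{1}$$

To obtain $A$, take a finite presentation of $G$ whose generators include generators of $H$. Let $A$ consist of $1$, the generators, the values of all prefixes of the relators, and the inverses of these elements. The relations in (1) express each of these elements as the corresponding word in the original generators, and so imply the original relators.

Let $\Omega$ be the disjoint union of $G$ and the set of right cosets $Hg$. The group $G$ acts on $\Omega$ by right multiplication.

Let $R$ be a set of symbols $t_{k,a}$, where $k\in\{1,2\}$ and $a\in A$. Make $R$ a right zero band: $tt'=t'$. For $t=t_{k,a}$ and $x=(x_1,x_2,x_3)\in\Omega^3$, put

$$x\cdot t=(x_1,\,x_2,\,x_ka),\qquad\qquad t(1)=1,\quad t(2)=2,\quad t(3)=k .$$

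Then $(x\cdot t)\cdot t'=x\cdot t'$ and $t(t'(i))=t'(i)$. So $R$ acts on the right of $\Omega^3$ and on the left of $\{1,2,3\}$. The finite sets

$$J=\{(1,a,1)\cdot t: a\in A,\ t\in R\},\qquad Z=\{(H,H,Ha):a\in A\}$$

are $R$-invariant subsets of $\Omega^3$. Explicitly, $J$ consists of the triples $(1,a,b)$ and $(1,a,ab)$ with $a,b\in A$.

Put $K=\{1,2,3\}\times J$, and call $i$ the *row* and $v$ the *column* of $(i,v)\in K$. Our band is

$$B=R\sqcup K\sqcup Z\sqcup\{0\}.$$

For $t\in R$ and $z,z'\in Z$, extend the multiplication of $R$ by

$$
\begin{aligned}
(i,v)(j,w)&=(i,w), &\qquad t\,(i,v)&=(t(i),v), &\qquad (i,v)\,t&=(i,v\cdot t),\\
zz'&=z', & tz&=z, & zt&=z\cdot t,
\end{aligned}
$$

and let all remaining products be $0$.

To check associativity, take three factors, not all in $R$. If they include $0$, or meet both $K$ and $Z$, both bracketings give $0$. If they lie in $R\cup K$, then in either bracketing the row is that of the first $K$-factor, acted on by the factors before it. Likewise the column is that of the last $K$-factor, acted on by the factors after it. The case $R\cup Z$ is the same, with a single row. Thus $B$ is a finite band, and its $\mathscr D$-classes are $R$, $K$, $Z$ and $\{0\}$.

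Write $S=\mathsf{IG}(B)$, and abbreviate $[(i,v)]$ to $[i,v]$. An element of $K$ never forms a basic pair with an element of $Z$. Reading off the basic pairs gives the following complete list of defining relations of $S$.

- **(R0)** $[0]$ is a zero.
- **(R1)** $[b][c]=[bc]$ for all $b,c\in R\cup Z$.
- **(R2)** $[i,v][i,w]=[i,w]$ and $[i,v][j,v]=[i,v]$.
- **(R3)** $[t][i,v]=[t(i),v]$ and $[i,v][t]=[i,v\cdot t]$, provided that $i\ne3$ or $v\cdot t=v$.

## 3. An action on triples

For $\omega\in\Omega$ and $v\in J$, write $\omega v=(\omega v_1,\omega v_2,\omega v_3)$. A point of the set $\Omega v$ is determined by any one of its coordinates. Also $(\omega v)\cdot t=\omega(v\cdot t)$ for $t\in R$.

**Lemma 1.** *The semigroup $S$ acts on the right of $\Omega^3\sqcup\{\infty\}$, fixing $\infty$, by*

$$x\cdot[t]=x\cdot t,\qquad x\cdot[i,v]=(x_iv_i^{-1})v,\qquad x\cdot[z]=z,\qquad x\cdot[0]=\infty\qquad(x\in\Omega^3).$$

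*Proof.* Relations (R0) and (R1) are immediate. The map $[i,v]$ sends $x$ to the unique point of $\Omega v$ with the same $i$th coordinate as $x$. This gives (R2). For (R3), let $t=t_{k,a}$.

If $i\neq3$, then $t$ preserves $i$th coordinates and maps $\Omega v$ into $\Omega(v\cdot t)$. Both relations follow.

Suppose that $i=3$ and $v\cdot t=v$, that is, $v_3=v_ka$. Then $t$ fixes $\Omega v$ pointwise, so $[3,v][t]$ acts as $[3,v]$. Moreover,

$$(x\cdot t)\cdot[3,v]=(x_ka\,v_3^{-1})v=(x_kv_k^{-1})v=x\cdot[k,v].\qquad\square$$

## 4. The maximal subgroups

Put

$$o=(1,1,1)\in J,\qquad e_i=[i,o],\qquad e=e_1,\qquad p(v,i)=[1,v]\,e_i\in eSe .$$

With $q=e[i,v]e$, relations (R2) give

$$
\begin{aligned}
p(v,i)\,q&=[1,v][i,v]\,e=e,\\
q\,p(v,i)&=e\,[i,v]\,e_i=e,\\
e_i\,q\,[1,v]&=e_i\,[i,v][1,v]=[i,v].
\end{aligned}
$$

So the elements $p(v,i)$ are units of the monoid $eSe$. Let $\Gamma$ be the group they generate, and put $\Gamma_{i,v}=e_i\Gamma[1,v]$. Then

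$$[i,v]\in\Gamma_{i,v},\qquad \Gamma_{i,v}\,\Gamma_{j,w}\subseteq\Gamma_{i,w}. \tag{2}$$

The map $g\mapsto e_i\,g\,p(v,i)^{-1}[1,v]$ is a homomorphism from $\Gamma$ onto $\Gamma_{i,v}$. It is injective, because multiplying the image of $g$ by $e$ on both sides gives $g\,p(v,i)^{-1}$. Hence each $\Gamma_{i,v}$ is a group isomorphic to $\Gamma$.

A letter from $R$ next to a letter from $K$ can be replaced by a letter from $K$. Indeed, $t$ fixes the row $1$ and the column $v\cdot t$, so (R2) and (R3) give

$$
\begin{aligned}
{}[i,v][t]&=[i,v][1,v][t]=[i,v][1,v\cdot t],\\
[t][i,v]&=[t][i,v\cdot t][i,v]=[t(i),v\cdot t][i,v].
\end{aligned}
\tag{3}
$$

**Lemma 2.** *Every non-trivial maximal subgroup of $S$ is isomorphic to $\Gamma$.*

*Proof.* Let $\pi:S\to B$ be the homomorphism $[b]\mapsto b$. Subgroups of a band are trivial, so every subgroup of $S$ lies in a single fibre of $\pi$. There are three kinds of fibre.

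*The fibre over $b\in R\cup Z$.* Its words use only letters from $R\cup Z$. By (R1), the fibre is $\{[b]\}$.

*The fibre over $(i,v)\in K$.* Its words use only letters from $R\cup K$, at least one of them from $K$. By (3), each equals a word over $K$, which must begin in row $i$ and end in column $v$. By (2), the fibre is the group $\Gamma_{i,v}$.

*The fibre over $0$.* A word containing $[0]$ equals $[0]$. Given a word without $[0]$, delete its $R$-letters and let $n$ be the total number of maximal blocks of $K$-letters and of $Z$-letters. Relations (R1)–(R3) preserve $n$ and do not introduce $[0]$. If the word lies over $0$, then $n\geq2$, and its square has at least $2n-1>n$ blocks. So the zero $[0]$ is the only idempotent in this fibre, and $\{[0]\}$ is the only subgroup. $\square$

For $a\in A$, define

$$\gamma_a=p\big((1,1,a),3\big)=[1,(1,1,a)]\,e_3\in\Gamma .$$

Note that $\gamma_1=e$.

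**Lemma 3.** *The map $a\mapsto\gamma_a$ extends to an isomorphism $G\to\Gamma$, written $g\mapsto\gamma_g$.*

*Proof.* Let $t=t_{k,a}$. By (R3), $e[t]=[1,(1,1,a)]$, so $e[t]e_3=\gamma_a$. By (3), $[t]e_3=[k,o\cdot t]\,e_3$, and this is unchanged by left multiplication by $e_k=e_ke$. Therefore

$$[t_{k,a}]\,e_3=e_k\gamma_a. \tag{4}$$

By (R3) we also have $[t]e_2=e_2$ and $p(v\cdot t,i)=[1,v][t]e_i$. Hence, for all $v\in J$,

$$p(v,1)=e,\qquad p(v\cdot t_{k,a},2)=p(v,2),\qquad p(v\cdot t_{k,a},3)=p(v,k)\,\gamma_a. \tag{5}$$

Now take $v=(1,a,1)$. If $ab=c$ with $a,b,c\in A$, then $v\cdot t_{2,b}=(1,a,c)=v\cdot t_{1,c}$. So (5) gives

$$p(v,2)\,\gamma_b=\gamma_c .$$

The case $b=1$ shows that $p(v,2)=\gamma_a$. The general case then reads $\gamma_a\gamma_b=\gamma_c$. By (1), we obtain a homomorphism $G\to\Gamma$.

Every column has the form $(1,a,1)\cdot t$. So (5) expresses every generator of $\Gamma$ as a product of elements $\gamma_a$, and the homomorphism is onto.

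Finally, in the action of Lemma 1, the two letters of $\gamma_a$ send $(\omega,\omega,\omega)$ first to $(\omega,\omega,\omega a)$ and then to $(\omega a,\omega a,\omega a)$. Since $A$ generates $G$ as a monoid,

$$(\omega,\omega,\omega)\cdot\gamma_g=(\omega g,\omega g,\omega g)\qquad(\omega\in\Omega,\ g\in G). \tag{6}$$

Taking $\omega=1$ shows that the homomorphism is injective. $\square$

Lemmas 2 and 3 prove part 1 of the Theorem.

## 5. The reduction

**Lemma 4.** *Let $z=(H,H,H)\in Z$ and $g\in G$. Then $[z]\gamma_g=[z]e$ in $S$ if and only if $g\in H$.*

*Proof.* Suppose that $[z]\gamma_g=[z]e$, and let both sides act on the point $z$. By (6), $(Hg,Hg,Hg)=(H,H,H)$. Hence $g\in H$.

Conversely, let $a\in A\cap H$. Then $z\cdot t_{1,a}=z$, so (4) and (R1) give

$$[z]\gamma_a=[z][t_{1,a}]e_3=[z]e_3 .$$

This holds in particular for $a=1$. Hence $[z]\gamma_a=[z]e$ for every $a\in A\cap H$. Every $g\in H$ is a product of such elements, and $e$ is the identity of $\Gamma$. Induction on the length of the product gives $[z]\gamma_g=[z]e$. $\square$

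Thus, for $a_1,\dots,a_n\in A$,

$$a_1\cdots a_n\in H\iff [z]\,\gamma_{a_1}\cdots\gamma_{a_n}=[z]\,e\quad\text{in }\mathsf{IG}(B).$$

Each $\gamma_a$ with $a\in A$ is a fixed word of length two, so this is a computable reduction. This proves part 2 and completes the proof of the Theorem. $\blacksquare$

## 6. Two complements

### A uniform version

The band above depends on finitely many facts about $G$ and $H$, namely which equations $ab=c$ and $Ha=Hb$ hold for $a,b,c\in A$. A variant can be computed from a presentation alone.

Treat $A$ as a set of symbols, with the relations $ab=c$ supplied by the prefix construction, including $1a=a$, $a1=a$ and $aa^{-1}=1$. Let $Y\subseteq A$ consist of $1$, the given generators of $H$, and their inverses. Replace $J$ and $Z$ as follows.

- Let $J$ be $A\times R$, with $(a,t_{2,b})$ and $(a,t_{1,c})$ identified for each defining relation $ab=c$.
- Let $Z$ be $R$, with all $t_{1,y}$ for $y\in Y$ identified to one point $z$.

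The band $R$ acts on both sets by overwriting the $R$-coordinate. They map equivariantly to $\Omega^3$ by $(a,t)\mapsto(1,a,1)\cdot t$ and $t\mapsto(H,H,H)\cdot t$. Define the action of Lemma 1 through these maps. The proofs then apply with $(a,t_{1,b})$ in place of $(1,a,b)$, and $Y$ in place of $A\cap H$.

### Four classes are necessary

Only here do we quote a result of [3], namely its Theorem 3.10: for a finite biordered set, if all maximal subgroups of the free idempotent generated semigroup have decidable word problem, then equality of words representing regular elements is decidable.

**Proposition.** *Let $C$ be a finite band with at most three $\mathscr D$-classes. If all maximal subgroups of $\mathsf{IG}(C)$ have decidable word problem, then so does $\mathsf{IG}(C)$.*

*Proof.* A band is a semilattice of rectangular bands, which are its $\mathscr D$-classes. If $f$ lies in a class $D$ and $t$ in a class above $D$, then $tft\in D$ and

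$$[f][t]=[f][tf][t]=[f][tft].$$

Dually, $[t][f]=[tft][f]$. So if the classes of the letters of a word have a least member $D$, the word equals a word over $D$. The calculation opening Section 4 uses only (R2), so it applies to $D$. It shows that the word represents an element of a subgroup, and hence a regular element. If the classes form a chain, we are done.

Otherwise there are two incomparable classes $D_1,D_2$ above a class $D_0$. Words containing a letter from $D_0$ represent regular elements. No basic pair meets both $D_1$ and $D_2$, so the set of words over $D_1\cup D_2$ is closed under the defining relations. These words form the free product of the subsemigroups generated by $D_1$ and by $D_2$. Both factors consist of regular elements, so equality in the free product can be decided block by block. $\square$

## References

[1] Y. Dandan, I. Dolinka and V. Gould, *A group-theoretical interpretation of the word problem for free idempotent generated semigroups*, Adv. Math. 345 (2019), 998–1041. arXiv:1802.02420.

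[2] I. Dolinka, *Free idempotent generated semigroups: the word problem and structure via gain graphs*, Israel J. Math. 245 (2021). arXiv:2003.10568.

[3] I. Dolinka, R. D. Gray and N. Ruškuc, *On regularity and the word problem for free idempotent generated semigroups*, Proc. London Math. Soc. 114 (2017), 401–432. arXiv:1412.5167.

[4] I. Dolinka and N. Ruškuc, *Every group is a maximal subgroup of the free idempotent generated semigroup over a band*, Internat. J. Algebra Comput. 23 (2013), 573–581. arXiv:1301.1225.

[5] V. Gould and D. Yang, *Every group is a maximal subgroup of a naturally occurring free idempotent generated semigroup*, Semigroup Forum 89 (2014). arXiv:1209.1242.

[6] R. Gray and N. Ruškuc, *On maximal subgroups of free idempotent generated semigroups*, Israel J. Math. 189 (2012), 147–176. arXiv:0909.5630.

[7] K. A. Mihailova, *The occurrence problem for direct products of groups*, Dokl. Akad. Nauk SSSR 119 (1958), 1103–1105.
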